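# Spectral gaps on p.c.f. fractals without spectral decimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Laplacian has spectral gaps if $\limsup\lambda_{n+1}/\lambda_n>1$. On fractals, gaps have been obtained from explicit renormalization maps, chiefly by spectral decimation. We give a necessary and sufficient condition for gaps that requires neither decimation nor symmetry, together with a geometric inequality that verifies it in many cases. On a broad class of p.c.f. sets, every lattice self-similar measure off finitely many hypersurfaces gives gaps and a purely singular integrated density of states. The standard Laplacians on the pentagasket, on all other p.c.f. polygaskets, on the Lindstrøm snowflake, and on every fully symmetric p.c.f. set except the interval have gaps.

## 1. Introduction

### 1.1 Setting

Let $K$ be a connected p.c.f. self-similar set with maps $F_1,\dots,F_N$, cells $K_w=F_wK$ and vertex sets $V_n$. As in [IPRRS], the boundary $V_0$ consists of fixed points $p_a=F_ap_a$ of some of the maps. Each $p_a$ has the single address $aaa\cdots$ [Ki, Lemma 1.3.14], so it lies in exactly one cell of each level.

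Let $\mathcal E$ be a self-similar energy with weights $r_i\in(0,1)$, and let $\mu$ be a self-similar measure with weights $\mu_i$. Define $\gamma_i$, $\beta_a$ and $d_s$ by
$$\gamma_i=r_i\mu_i,\qquad \beta_a=\frac{\log r_a}{\log\gamma_a}\in(0,1),\qquad \sum_i\gamma_i^{d_s/2}=1.$$
We say that the weights are *equal* if $r_i=r$ and $\mu_i=1/N$ for all $i$. In that case every $\beta_a$ equals $\beta=1-d_s/2$.

Let $\sigma=\{\lambda_n\}$ be the Dirichlet spectrum of $-\Delta$ and $\rho$ its counting function. The Neumann counting function differs from $\rho$ by at most $|V_0|$, so the existence of gaps does not depend on this choice.

The *lattice case* is the case $\gamma_i=q^{-k_i}$, where $q>1$ and the $k_i$ are positive integers with greatest common divisor $1$. Kigami and Lapidus [KL] proved that outside the lattice case $\rho(E)/E^{d_s/2}$ has a positive limit, so there are no gaps. In the lattice case they proved that
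$$\rho(E)=E^{d_s/2}\big(G(\log E)+o(1)\big),$$
with $G$ positive and $(\log q)$-periodic.

In the lattice case, define the *limit spectrum*
$$\Sigma=\{E>0:\ \text{for every neighbourhood } U \text{ of } E,\ q^kU\cap\sigma\neq\emptyset \text{ for infinitely many } k\}.$$
It is closed in $(0,\infty)$ and invariant under multiplication by $q$. Write
$$\langle f\rangle=\frac1{\log q}\int_1^q f(E)\,\frac{dE}E,\qquad \operatorname{dens}\Sigma=\langle 1_\Sigma\rangle .$$
The integrated density of states
$$\nu(E)=\lim_k q^{-kd_s/2}\rho(q^kE)=E^{d_s/2}G(\log E)$$
is locally constant off $\Sigma$. Hence **if $\operatorname{dens}\Sigma<1$, there are gaps and $G$ is not constant.** If $\operatorname{dens}\Sigma=0$, then $\nu$ is also purely singular.

### 1.2 Previous results

Fukushima and Shima [FS] found gaps on the Sierpinski gasket by spectral decimation. Strichartz [St] showed that gaps improve the convergence of Fourier series. Decimation has since given gaps in further families [Z, KGM].

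Hare, Steinhurst, Teplyaev and Zhou [HSTZ] proved that a fully symmetric fractal has gaps exactly when the Julia set of its decimation map is totally disconnected. They conjectured that this fails only for fractals built on an interval. They also singled out the pentagasket, where decimation is unavailable but numerical evidence [ASST] suggests gaps.

Beyond decimation, particular models have been treated by explicit recursions. Examples are Sabot's two-cell interval with $\gamma_1=\gamma_2$ [S1] and the Basilica graphs [BGJRT].

Non-constancy of $G$ is known when localized eigenfunctions exist, which Barlow and Kigami [BK] deduced from symmetry. Their argument does not give gaps. For self-similar measures on the line, non-constancy was conjectured by Nazarov [N]. Rastegaev [Ra] proved it when the first-level intervals are pairwise disjoint.

### 1.3 New results

**Theorem A.** *In the lattice case, suppose that $F_ip_a\ne F_jp_a$ for all $a$ and all $i\neq j$, and that the exponents $\beta_a$ are distinct. Then $\Sigma$ has Lebesgue measure zero.*

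The first hypothesis is automatic when the $F_i$ are homotheties with a common ratio. For a fixed energy, lattice measures are parametrized by the integer vectors $(k_i)$. The second hypothesis excludes only the hyperplanes $k_a\log r_b=k_b\log r_a$. Thus gaps are the typical lattice behaviour and need no symmetry. For example, the Sierpinski gasket with its standard energy and distinct $\mu_1,\mu_2,\mu_3$ has gaps if and only if it is in the lattice case.

A *symmetry group* is a group $\Gamma$ of homeomorphisms of $K$ preserving $V_0$, $\mathcal E$ and $\mu$, such that for $h\in\Gamma$ each $hF_ih^{-1}$ is a map $F_j$ with $(r_j,\mu_j)=(r_i,\mu_i)$. The trivial group is allowed. The stabilizer $\Gamma_a$ of $p_a$ commutes with $F_a$.

A *cut at $p_a$* is a $\Gamma_a$-invariant union $\Omega$ of $n$-cells with $\Omega\cap V_0=\{p_a\}$. We write $\Omega'$ for the union of the other $n$-cells, and $W=\Omega\cap\Omega'$. The corner cell $K_a$ is always a cut.

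**Theorem B.** *Suppose that the weights are equal and that $\Gamma$ is transitive on $V_0$. If for some cut the set $W$ consists of $c$ orbits of $\Gamma_a$, then*
$$\operatorname{dens}\Sigma\le c\,(2-d_s).$$
*In particular, the standard Laplacian has gaps on:*

1. *every $N$-gasket with $N\ge3$ and $4\nmid N$, including the pentagasket;*
2. *every fully symmetric p.c.f. set (that is, with $\Gamma$ doubly transitive on $V_0$) that is not an arc;*
3. *the Lindstrøm snowflake.*

Item 2 settles the p.c.f. case of [HSTZ, Conjecture 1]. The next two theorems assume no symmetry.

**Theorem C.** *Suppose that the weights are equal.*

1. *$\operatorname{dens}\Sigma\le |V_0|(1-d_s/2)$.*
2. *If $K$ is a dendrite and not an arc, then $G$ is not constant.*

**Theorem D.** *Let $K=[0,1]$ and $\mathcal E(u)=\int u'^2$, where the $F_i$ are increasing affine maps whose images tile $K$. For every lattice self-similar measure other than Lebesgue measure, $\Sigma$ has measure zero.*

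Theorem D proves Nazarov's conjecture for these second-order operators, whose first-level intervals touch.

The main work lies in two general results. Theorem 1 identifies $\Sigma$, up to a null set, with the absolutely continuous spectrum of finitely many scalar Weyl functions. Theorem 2 shows that this spectrum can exist only where every cut is sufficiently transparent.

We do not prove that $G$ is non-constant for every lattice p.c.f. set other than the standard interval. Nor do we prove gaps for every nested fractal: Theorem B gives nothing when $d_s\le 2-1/c$.

## 2. Weyl functions

From now on we are in the lattice case. Put $\gamma_w=q^{-k_w}$, and let $J$ be a common multiple of the $k_i$. The numbers $k_w$ take every residue modulo $J$.

### 2.1 Function theory

Let $\mathbb H$ be the upper half-plane. A matrix $X$ is *dissipative* if $\operatorname{Im}X=(X-X^*)/2i\ge0$. Let $\mathcal P$ be the class of holomorphic symmetric-matrix functions on $\mathbb C\setminus(-\infty,0]$ that are positive semidefinite on $(0,\infty)$ and dissipative on $\mathbb H$. We write $X(-E)$ for the boundary value $X(-E+i0)$. We use three standard facts.

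* **(P1)** A scalar $f\in\mathcal P$ has the form $c_0+c_1z+\int\frac z{z+t}\,d\eta(t)$ with $c_0,c_1,\eta\ge0$. A family in $\mathcal P$ that is bounded at $z=1$ is normal. Pointwise convergence on $(0,\infty)$ implies locally uniform convergence, and vague convergence of the measures $\eta$ on $(0,\infty)$.
* **(P2)** A rational expression in the entries of functions in $\mathcal P$ is of bounded type in $\mathbb H$. Unless it vanishes identically, its boundary values are finite and nonzero almost everywhere.
* **(P3)** If uniformly bounded harmonic functions on $\mathbb H$ converge pointwise, their boundary values converge weak-$*$ in $L^\infty(\mathbb R)$.

For an invertible dissipative $X$, let $\Phi(X)$ be the sum of the arguments, taken in $[0,\pi]$, of its eigenvalues. This is a continuous branch of $\arg\det X$. Thus $\Phi(X(z))$ is bounded and harmonic whenever $X(z)$ is holomorphic, invertible and dissipative. For real symmetric $X$ we have $\Phi(X)=\pi n_-(X)$, where $n_-$ counts negative eigenvalues.

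**Lemma 1.** *If $X$ is invertible and dissipative and $v^*Xv\ne0$, then $\Phi(X)\ge\arg(v^*Xv)$.*

*Proof.* By continuity and unitary invariance, we may assume $\operatorname{Im}X>0$ and $v=e_1$. The Schur complement $X'$ of $X_{11}$ satisfies $\operatorname{Im}X'>0$, and $\det X=X_{11}\det X'$. So $\Phi(X)-\arg X_{11}-\Phi(X')$ is a continuous $2\pi\mathbb Z$-valued function on the convex set $\{\operatorname{Im}X>0\}$. It vanishes at $iI$, hence everywhere. Finally, $\Phi(X')\ge0$. ∎

**Lemma 2.** *If $f\in\mathcal P$ is scalar, $f\not\equiv0$ and $f(qz)=q^\beta f(z)$, then $\langle\arg f(-E)\rangle=\pi\beta$.*

*Proof.* The function $\log f(e^w)-\beta w$ is holomorphic and $(\log q)$-periodic on the strip $|\operatorname{Im}w|<\pi$. Its mean on a horizontal line does not depend on the line, and is therefore real. Let $\operatorname{Im}w\uparrow\pi$ and apply bounded convergence to the imaginary part. ∎

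### 2.2 The Dirichlet-to-Neumann matrix

Let $\mathcal E_z(u,v)=\mathcal E(u,v)+z\int uv\,d\mu$, extended bilinearly. For $-z\notin\sigma$ and $f\in\mathbb C^{V_0}$, let $u_f$ solve $(z-\Delta)u=0$ with boundary values $f$. Define $\Lambda(z)$ by
$$g^T\Lambda(z)f=\mathcal E_z(u_f,v)\quad\text{for any } v \text{ with } v|_{V_0}=g.$$
The matrix $\Lambda$ is meromorphic, real on $\mathbb R$, and satisfies
$$f^*\Lambda(z)f=\mathcal E(u_f,\bar u_f)+z\|u_f\|^2.$$
Hence $\Lambda\in\mathcal P$, and $\operatorname{Im}\Lambda>0$ on $\mathbb H$.

For a union $\Omega$ of $n$-cells, define a matrix indexed by $V_n\cap\Omega$:
$$B^\Omega(z)=\sum_{K_w\subset\Omega}r_w^{-1}P_w^T\Lambda(\gamma_wz)P_w,\qquad (P_wf)_a=f(F_wp_a).$$
Write $B=B^K$. For $n=1$, the block of $B$ on $V_1\setminus V_0$ is the matrix whose inverse generates the resolvent kernel in [IPRRS].

Since $\mathcal E_z(u)=\sum_{|w|=n}r_w^{-1}\mathcal E_{\gamma_wz}(u\circ F_w)$, we obtain Sabot's renormalization relation [S2]:
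$$\Lambda(z)\ \text{is the Schur complement of } B(z) \text{ onto } V_0. \tag{1}$$
We also use the following observation, with $n=1$:
$$\text{if no }\gamma_iE\text{ lies in }\sigma\text{ and the }(V_1\setminus V_0)\text{-block of }B(-E)\text{ is invertible, then }E\notin\sigma. \tag{2}$$
Indeed, a Dirichlet eigenfunction would be determined by its values on $V_1\setminus V_0$, and these values would lie in the kernel of that block.

**Lemma 3.** *The Weyl functions*
$$m_a(z)=\lim_{j\to\infty}r_a^j\Lambda_{aa}(\gamma_a^{-j}z)$$
*exist, lie in $\mathcal P$, are positive on $(0,\infty)$, and satisfy $m_a(z/\gamma_a)=m_a(z)/r_a$. The off-diagonal entries of $\Lambda(s)$ are bounded for $s>0$.*

*Proof.* For $s>0$, $f^T\Lambda(s)f$ is the minimum of $\mathcal E_s$ over all extensions of $f$. By (1),
$$\Lambda_{aa}(s)\le B(s)_{p_ap_a}=r_a^{-1}\Lambda_{aa}(\gamma_as),$$
so the sequence decreases. Keeping only the contribution of the cell $F_a^jK$ bounds it below by $\min\{\mathcal E_s(v):v(p_a)=1\}$. This is positive because point evaluations are bounded. Now apply (P1). The scaling identity follows from the definition.

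Let $a\neq b$. The inequality $\mathcal E_s(|u|)\le\mathcal E_s(u)$ shows that $\Lambda_{ab}(s)\le0$ and $u_{e_a}\ge0$. If $h_b\ge0$ is the harmonic extension of $e_b$, then
$$\Lambda_{ab}(s)=\mathcal E_s(u_{e_a},h_b)=\Lambda_{ab}(0)+s\int u_{e_a}h_b\,d\mu\ \ge\ \Lambda_{ab}(0).\qquad∎$$

### 2.3 Rescaling

A *port* at $x\in V_n$ is a pair $(w,a)$ with $|w|=n$ and $F_wp_a=x$. Let $\beta_x$ be the largest $\beta_a$ among the ports at $x$. Put
$$Z_x^\Omega(z)=\sum r_w^{-1}m_a(\gamma_wz),$$
where the sum is over the ports at $x$ with $K_w\subset\Omega$ and $\beta_a=\beta_x$. If the sum is empty, then $Z_x^\Omega\equiv0$. Otherwise $Z_x^\Omega$ maps $\mathbb H$ into $\mathbb H$. Write $Z_x=Z_x^K$.

For a matrix function $X$ indexed by vertices, set
$$X^{(k)}(z)_{xy}=q^{-k(\beta_x+\beta_y)/2}X(q^kz)_{xy}.$$
This operation commutes with Schur complements. Likewise put $m_a^{(k)}(z)=q^{-k\beta_a}m_a(q^kz)$ and $Z_x^{(k)}(z)=q^{-k\beta_x}Z_x(q^kz)$. These are periodic in $k$, with periods $k_a$ and $J$ respectively.

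Let $D^{(k)}=\operatorname{diag}(m_a^{(k)})$. By Lemma 3 and (P1),
$$\Lambda^{(k)}-D^{(k)}\to0\quad\text{locally uniformly on }\mathbb C\setminus(-\infty,0]. \tag{3}$$
Direct substitution gives
$$(B^\Omega)^{(k)}=\sum_{K_w\subset\Omega}C_{w,k}^T\,\Lambda^{(k-k_w)}\,C_{w,k}, \tag{4}$$
where
$$(C_{w,k}f)_a=\big(\gamma_w^{\beta_a}/r_w\big)^{1/2}\,q^{-k(\beta_x-\beta_a)/2}f(x),\qquad x=F_wp_a .$$
The matrices $C_{w,k}$ converge as $k\to\infty$. Replacing them by their limits, and $\Lambda$ by $D$, turns the right side of (4) into $\operatorname{diag}(Z_x^\Omega)^{(k)}$. In particular,
$$(B^\Omega)^{(k)}\to\operatorname{diag}(Z_x^\Omega)\qquad(k\to\infty,\ k\in J\mathbb N). \tag{5}$$

## 3. A criterion for gaps

Define
$$\Sigma_{ac}=\{E>0:\ \operatorname{Im}m_a(-q^jE)>0\text{ for some }a\text{ and some }j\in\mathbb Z\}.$$

**Theorem 1.** *The sets $\Sigma$ and $\Sigma_{ac}$ agree up to a null set. The Laplacian has gaps if and only if $(0,\infty)\setminus\Sigma_{ac}$ has positive measure.*

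*Proof.* **Step 1: gaps force real boundary values.** Suppose that $U$ is an open interval with $q^kU\cap\sigma=\emptyset$ for infinitely many $k>0$. We may take these $k$ in one residue class modulo $J$.

Imposing Dirichlet conditions on $V_n$ changes the counting function by at most $|V_n|$. So for each fixed word $w$, the interval $\gamma_wq^kU$ contains a bounded number of points of $\sigma$. The measure representing $\Lambda_{aa}^{(k-k_w)}$ in (P1) is therefore supported, within $U$, on a bounded number of points. The same holds for its limit $m_a^{(k-k_w)}$, which is thus real almost everywhere on $-U$.

Since $k_w$ takes all residues, $U\cap\Sigma_{ac}$ is null. In particular, $\Sigma_{ac}\setminus\Sigma$ is null.

If there are gaps, such an interval $U$ exists: rescale the gaps by powers of $q$ so that their left endpoints lie in $[1,q]$, and pass to a subsequence. It remains to show that almost every $E\notin\Sigma_{ac}$ lies outside $\Sigma$.

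**Step 2: convergence on the real axis.** Suppose that scalar functions $f_k\in\mathcal P$ converge to $f$. Let $S\subset\mathbb R$ be a set of finite measure on which the boundary values of $f$ are real. Put $s_k=(f_k-i)/(f_k+i)$ and $s=(f-i)/(f+i)$. Then $|s_k|\le1=|s|$ on $S$, so (P3) gives
$$\int_S|s_k-s|^2\le2|S|-2\operatorname{Re}\int_Ss_k\bar s\longrightarrow0.$$
Thus $f_k\to f$ in measure on $S$.

Apply this to $v^T\Lambda^{(k)}v$ for real $v$, along each residue class modulo $J$, and polarize. By (3),
$$\Lambda^{(k)}(-E)-D^{(k)}(-E)\to0$$
locally in measure off $\Sigma_{ac}$.

Let $\ell=\max k_i$, and let $|\cdot|$ denote the largest modulus of a matrix entry. Almost every $E_0\notin\Sigma_{ac}$ has the following properties:

* no $q^kE_0$ lies in $\sigma$;
* the matrices $D_k:=D^{(k)}(-E_0)$ are finite, and all the numbers $Z_x^{(k)}(-E_0)$, $x\in V_1$, are nonzero;
* $\displaystyle\liminf_{k\to\infty}\ \max_{k-\ell\le j<k}|\Lambda^{(j)}(-E_0)-D_j|=0$.

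Fix such an $E_0$.

**Step 3: a quadratic estimate.** We claim that there are $\delta,C>0$ with the following property for all large $k$. Suppose that $E>0$ satisfies
$$q^jE\notin\sigma,\qquad|\Lambda^{(j)}(-E)-D_j|\le\delta\qquad(k-\ell\le j<k),$$
and let $\tau_k$ be the largest modulus of an off-diagonal entry of these $\ell$ matrices $\Lambda^{(j)}(-E)$. Then $q^kE\notin\sigma$, and
$$\Big|\Lambda^{(k)}(-E)-\operatorname{diag}\big(\Lambda_{aa}^{(k-k_a)}(-E)\big)\Big|\le C\tau_k^2. \tag{6}$$

To see this, use (4) with $n=1$. The matrix $B^{(k)}(-E)$ differs from $\operatorname{diag}(Z_x^{(k)}(-E_0))$ by $O(\delta)+o(1)$. The numbers $Z_x^{(k)}(-E_0)$ take finitely many nonzero values. So for small $\delta$ and large $k$, the block on $V_1\setminus V_0$ has a uniformly bounded inverse, and (2) gives $q^kE\notin\sigma$.

By (4), the off-diagonal entries of $B^{(k)}(-E)$ are $O(\tau_k)$. Its diagonal entry at $p_a$ is exactly $\Lambda_{aa}^{(k-k_a)}(-E)$. Taking the Schur complement gives (6).

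**Step 4: trapping.** Choose $\varepsilon>0$ with $C\varepsilon\le\frac12$ and $(1+\ell)\varepsilon\le\delta$. By Step 2 and continuity, there are a large $k_*$ and a neighbourhood $U$ of $E_0$ such that
$$q^jE\notin\sigma,\qquad|\Lambda^{(j)}(-E)-D_j|<\varepsilon\qquad(E\in U,\ k_*-\ell\le j<k_*).$$
Divide the integers $k\ge k_*$ into consecutive blocks of length $\ell$, numbered $n=1,2,\dots$, and argue by induction on $k$.

For $k$ in block $n$ we have $\tau_k\le2^{1-n}\varepsilon$. So the error in (6) is at most $2^{-n}\varepsilon$, and this bounds the new off-diagonal entries. Since $(D_k)_{aa}=(D_{k-k_a})_{aa}$, the diagonal entries stay within
$$\varepsilon+\ell\sum_{n\ge1}2^{-n}\varepsilon\le\delta$$
of those of $D_k$. The induction therefore continues for all $k$.

Hence $q^kU\cap\sigma=\emptyset$ for every $k\ge k_*$, so $E_0\notin\Sigma$. ∎

## 4. The cut inequality

Let $\Omega$ be a cut at $p=p_a$. For $x\in W$, put $Z_x^-=Z_x^\Omega$ and $Z_x^+=Z_x^{\Omega'}$. The *transmission amplitude* at $x$ is
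$$t_x(E)=\frac{2\sqrt{\operatorname{Im}Z_x^-(-E)\,\operatorname{Im}Z_x^+(-E)}}{|Z_x^-(-E)+Z_x^+(-E)|}\in[0,1].$$
It is defined almost everywhere by (P2), and it is constant on $\Gamma_a$-orbits.

**Theorem 2.** *For almost every $E$ with $\operatorname{Im}m_a(-E)>0$,*
$$\sum_{x\in W/\Gamma_a}\arcsin t_x(E)\ \ge\ \frac\pi2 .$$

When there is one orbit, this says that $Z_x^-=-\overline{Z_x^+}$. That is the reflectionless property found for one-dimensional operators by Breimesser and Pearson [BP] and Remling [Re]. We borrow their idea of comparing the Weyl functions on the two sides of a cut. Theorem 2 allows several channels and makes no assumption on spectral multiplicity.

*Proof.* **Step 1: the two sides.** Let $L$ be the Schur complement of $B^\Omega$ onto $\{p\}\cup W$.

For $j\ge0$, let $\Omega'_j$ be the union of the $(n+j)$-cells not contained in $F_a^j\Omega$. It meets $F_a^j\Omega$ exactly in $F_a^jW$, which we identify with $W$. Take the matrix $r_a^jB^{\Omega_j'}(\gamma_a^{-j}z)$ and delete the rows and columns of $V_0\setminus\{p\}$. Let $M_j(z)$ be the Schur complement of the result onto $W$. By (1),
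$$r_a^j\Lambda_{aa}(\gamma_a^{-j}z)=L_{pp}-L_{pW}(L_{WW}+M_j)^{-1}L_{Wp}.$$

For $s>0$, a Schur complement is a minimum over extensions. Discarding the boundary condition and the cells outside $F_a^jK$ gives a lower bound for $M_j(s)$. Extending by zero gives an upper bound. Thus
$$\operatorname{Schur}_WB^{\Omega'}(s)\ \le\ M_j(s)\ \le\ B^{\Omega'}(s)_{WW}. \tag{7}$$
For $z\in\mathbb H$, the number $f^*M_j(z)f$ is the value of the full quadratic form on some extension of $f$. Taking imaginary parts and discarding the same cells gives
$$\operatorname{Im}M_j(z)\ge\operatorname{Schur}_W\big(\operatorname{Im}B^{\Omega'}(z)\big)>0.$$

By (P1), a subsequence of $(M_j)$ converges to some $M\in\mathcal P$. This limit satisfies (7), and $\operatorname{Im}M>0$ on $\mathbb H$. Since $m_a^{(k)}=m_a$ for $k\in J\mathbb N$, we obtain for these $k$
$$m_a=L^{(k)}_{pp}-L^{(k)}_{pW}\big(L^{(k)}_{WW}+M^{(k)}\big)^{-1}L^{(k)}_{Wp}. \tag{8}$$

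A vertex outside $W$ has all its ports on one side of the cut, so its limiting entry in (5) is nonzero. We may therefore pass to the limit in the Schur complements that define $L$ and the lower bound in (7). With (P1), this gives
$$L^{(k)}\to\operatorname{diag}\big(m_a,(Z_x^-)_{x\in W}\big),\qquad M^{(k)}\to\operatorname{diag}(Z_x^+)\qquad(k\in J\mathbb N). \tag{9}$$

All these matrices commute with $\Gamma_a$. Restrict them to invariant functions, using the normalized indicator functions of the orbits as a basis. Then (8) and (9) remain true with $W/\Gamma_a$ in place of $W$. We keep the notation $W$ for this index set.

For $\zeta\in\mathbb H$, put
$$R_{k,\zeta}=L^{(k)}_{WW}-L^{(k)}_{Wp}\big(L^{(k)}_{pp}+\zeta\big)^{-1}L^{(k)}_{pW}.$$
On $\mathbb H$ we have $\operatorname{Im}R_{k,\zeta}>0$, and $R_{k,\zeta}\to\operatorname{diag}(Z_x^-)$.

**Step 2: changes of coordinates.** Choose a matrix $g_x\in SL_2(\mathbb R)$ with nonzero entries for each $x\in W$. Collect their four entries into diagonal matrices $\mathsf a,\mathsf b,\mathsf c,\mathsf d$, and define
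$$gX=(\mathsf aX+\mathsf b)(\mathsf cX+\mathsf d)^{-1},\qquad \check gX=(\mathsf aX-\mathsf b)(-\mathsf cX+\mathsf d)^{-1}.$$
If $v'=(\mathsf cX+\mathsf d)v$, then $\mathsf{ad}-\mathsf{bc}=I$ gives
$$\operatorname{Im}\,v'^*(gX)v'=\operatorname{Im}\,v^*Xv. \tag{10}$$
The analogous identity holds for $\check g$. So both maps preserve dissipativity, and both preserve the condition $\operatorname{Im}X>0$.

**Step 3: a pointwise inequality.** Fix $k$ and evaluate everything at $-E$, where $m:=m_a(-E)\in\mathbb H$. Abbreviate $L=L^{(k)}(-E)$ and $M=M^{(k)}(-E)$. By (P2), after discarding a null set we may assume that $L$ is real, that $M$ is finite, and that the following matrices are invertible:
$$L_{WW}+M,\quad \mathsf aM+\mathsf b,\quad \mathsf cM+\mathsf d,\quad \mathsf aL_{WW}-\mathsf b,\quad -\mathsf cL_{WW}+\mathsf d.$$
Replacing $L_{WW}$ by $R_{k,\zeta}$ multiplies each of the last two determinants by a factor $1-\kappa/(L_{pp}+\zeta)$ with $\kappa$ real. This factor is nonzero. Hence $\check gR_{k,\zeta}(-E)$ is defined, invertible and dissipative for every $\zeta\in\mathbb H$.

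Let $v=-(L_{WW}+M)^{-1}L_{Wp}$. By (8),
$$L\binom1v=\binom m{-Mv}. \tag{11}$$
Since $L$ is real symmetric, $m-v^*Mv$ is real. Thus $\operatorname{Im}v^*Mv>0$.

Take $\zeta=\zeta(E):=-\bar m\in\mathbb H$. The complex conjugate of (11) gives
$$R_{k,\zeta}\,\bar v=-\overline{Mv}.$$
With $v'=(\mathsf cM+\mathsf d)v$, this becomes
$$(\check gR_{k,\zeta})\,\overline{v'}=-\overline{(gM)v'}.$$
By (10), the number $y=v'^*(gM)v'$ lies in $\mathbb H$. The quadratic form of $\check gR_{k,\zeta}$ takes the value $-\bar y$ at $\overline{v'}$. Lemma 1 now gives
$$\Phi\big(gM^{(k)}(-E)\big)+\Phi\big(\check gR_{k,\zeta(E)}(-E)\big)\ \ge\ \arg y+\arg(-\bar y)=\pi. \tag{12}$$

**Step 4: the weak limit.** By (9) and (P3), the first term of (12) converges weak-$*$ to $\sum_x\arg g_x(Z_x^+(-E))$. For each fixed $\zeta$, the function $\Phi(\check gR_{k,\zeta}(-E))$ converges weak-$*$ to $\sum_x\arg\check g_x(Z_x^-(-E))$, which does not depend on $\zeta$. The limits cause no difficulty when some $Z_x^\pm\equiv0$, because $g_x(0)$ is finite and nonzero.

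By Step 3, for almost every $E$ the function $\zeta\mapsto\Phi(\check gR_{k,\zeta}(-E))$ is harmonic and bounded by $\pi|W|$. These functions are therefore equicontinuous on compact subsets of $\mathbb H$, uniformly in $k$ and $E$.

Restrict to a set of energies on which $\zeta(E)$ stays in a compact subset of $\mathbb H$, and approximate $\zeta(E)$ uniformly by simple functions. This shows that the second term of (12) has the same weak limit as it has for fixed $\zeta$. Hence, for almost every $E$ with $\operatorname{Im}m_a(-E)>0$,
$$\sum_x\Big[\arg g_x\big(Z_x^+(-E)\big)+\arg\check g_x\big(Z_x^-(-E)\big)\Big]\ge\pi. \tag{13}$$
We may assume that (13) holds simultaneously for a countable dense set of choices of $g$.

**Step 5: optimization.** Fix $x$, and put $w_1=Z_x^+(-E)$ and $w_2=-\overline{Z_x^-(-E)}$. The bracket in (13) equals
$$\arg g_x(w_1)+\pi-\arg g_x(w_2).$$

Suppose that $w_1,w_2\in\mathbb H$. Some element of $SL_2(\mathbb R)$ sends them to $e^{i\theta}$ and $e^{i(\pi-\theta)}$, with $0<\theta\le\pi/2$. The quantity
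$$t_x=\frac{2\sqrt{\operatorname{Im}w_1\operatorname{Im}w_2}}{|w_1-\bar w_2|}$$
is Möbius invariant, so $t_x=\sin\theta$. The bracket is then $2\theta=2\arcsin t_x$.

Suppose instead that $w_1$ or $w_2$ is real. Then $t_x=0$, and $w_1\ne w_2$ because $Z_x^++Z_x^-\neq0$. We can send $w_1$ arbitrarily close to $1$ and $w_2$ arbitrarily close to $-1$, which makes the bracket arbitrarily small.

Approximating these choices from the dense set gives $\sum_x2\arcsin t_x\ge\pi$. ∎

## 5. Proofs of Theorems A–D

### Proof of Theorem A

Take $\Omega=K_a$. By hypothesis, the ports at any $x\in W$ have distinct exponents. Exactly one of them attains $\beta_x$, so one of $Z_x^\pm$ vanishes identically and $t_x=0$. By Theorem 2, every $m_a(-E)$ is real almost everywhere. By Theorem 1, $\Sigma$ is null. ∎

### Proof of Theorem D

Number the cells from left to right, so that the Weyl functions are $m_1$ and $m_N$. Suppose that $\Sigma$ is not null. By Theorem 1, $\operatorname{Im}m_a(-E)>0$ on a set of positive measure, for $a=1$ or $a=N$.

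Every junction point $x$ defines a cut at $p_a$ with $W=\{x\}$. By Theorem 2, there is an $E$ at which $t_x(E)=1$ for all these countably many points. This forces $\beta_1=\beta_N=:\beta$ and $|Z_x^-(-E)|=|Z_x^+(-E)|\neq0$. At the junction between $K_{wi}$ and $K_{w(i+1)}$, this reads
$$r_i^{-1}|m_N(-\gamma_w\gamma_iE)|=r_{i+1}^{-1}|m_1(-\gamma_w\gamma_{i+1}E)|.$$
Put $e_i=\log(\gamma_i^\beta/r_i)$ and $\varphi_b(j)=\log|m_b^{(-j)}(-E)|$. The functions $\varphi_b$ are $J$-periodic, and the last equation becomes
$$e_{i+1}-e_i=\varphi_N(k_w+k_i)-\varphi_1(k_w+k_{i+1}).$$
Averaging over the residues of $k_w$ shows that $e_{i+1}-e_i$ does not depend on $i$. Since $e_1=e_N=0$, all the $e_i$ vanish.

Thus $r_i=\gamma_i^\beta$ and $\mu_i=\gamma_i^{1-\beta}$. Both families sum to $1$, so $\beta=\frac12$ and $\mu_i=r_i$. Hence $\mu$ is Lebesgue measure. ∎

### Proof of Theorem B

**Lemma 4.** *If the weights are equal and $d_s\le1$, then $K$ is an arc.*

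*Proof.* The hypothesis says that $r\le1/N$. Choose $p,p'\in V_0$ with maximal effective resistance $R$. If a chain of $\ell$ cells of level $n$ joins $p$ to $p'$, the triangle inequality for resistance gives $R\le\ell r^nR$. So $\ell\ge N^n$.

The set $K$ is arcwise connected [Ki, Theorem 1.6.2]. The $n$-cells that meet an arc from $p$ to $p'$ contain such a chain. The arc therefore meets every cell, so it equals $K$. ∎

Under the hypotheses of Theorem B, all the $m_a$ equal one function $m$, and $r_w^{-1}m(\gamma_wz)=m(z)$. So the functions $Z_x^\pm$ are positive integer multiples of $m$. With $\theta(E)=\arg m(-E)$, we get $t_x\le\sin\theta$, and hence $\arcsin t_x\le\theta$.

By Theorems 1 and 2, $c\,\theta\ge\pi/2$ almost everywhere on $\Sigma$. By Lemma 2, $\langle\theta\rangle=\pi\beta$. Therefore
$$\operatorname{dens}\Sigma\le2c\beta=c(2-d_s).$$

The corner cell of an $N$-gasket meets the other cells in two points, which are exchanged by a reflection fixing the corner. For a fully symmetric set, $\Gamma_a$ is transitive on $F_a(V_0\setminus\{p_a\})$. In both cases $c=1$, so items 1 and 2 follow from Lemma 4.

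**The snowflake.** Let $\omega=e^{i\pi/3}$ and $p_a=\omega^a$ for $a\in\mathbb Z/6$. The seven maps are $F_a(x)=(x+2p_a)/3$ and $F_*(x)=x/3$. The cell $K_0$ meets the other cells at
$$F_0p_2=F_1p_5,\qquad F_0p_3=F_*p_0,\qquad F_0p_4=F_5p_1.$$
So $c=2$, and we must show that $d_s>3/2$. This is equivalent to $r^{-3}<7$.

For a nonnegative form $Q$ on $V_0$ whose kernel is the constants, let $TQ$ be the trace on $V_0$ of $\sum_iQ(u\circ F_i)$. The map $T$ is monotone and homogeneous. Lindstrøm's form $Q_*$ satisfies $TQ_*=rQ_*$ [L]. Suppose that some $Q$ satisfies $TQ\ge Q/1.9$. Choosing $\varepsilon>0$ with $Q_*\ge\varepsilon Q$, we get $r^nQ_*\ge\varepsilon\,1.9^{-n}Q$ for all $n$. Then $r^{-3}\le1.9^3<7$, as required.

Let $Q$ have eigenvalue $1/g_j$ on the vector $\chi_j=(\omega^{ja})_a$, where
$$(g_1,\dots,g_5)=(18,13,12,13,18).$$
Its effective resistances are
$$R_{ab}=\frac16\sum_jg_j|1-\omega^{j(a-b)}|^2,$$
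which equal $27,31,32$ at cyclic distances $1,2,3$. The dual form of $Q$, on currents $I$ with $\sum I_a=0$, is
$$P(I)=-\sum_{a<b}R_{ab}\operatorname{Re}(I_a\bar I_b).$$

By symmetry, $TQ$ has the same eigenvectors, with eigenvalues $1/g_j'$, where $g'_j=g'_{6-j}$. To bound $g'_j$, inject the current $\chi_j$ at $V_0$ and distribute it as follows, with $h$ a real parameter. In $K_0$ use
$$I=(1,\,0,\,u,\,h-1,\,\bar u,\,0),\qquad u=\frac{ih\,e^{i\pi j/6}}{2\sin(\pi j/6)}.$$
In $K_a$ use the rotated current multiplied by $\omega^{ja}$. In $K_*$ use $(1-h)\chi_j$. Kirchhoff's law holds because $\operatorname{Re}u=-h/2$ and $u+\omega^j\bar u=0$.

Thomson's principle gives $6g'_j\le6P(I)+6g_j(1-h)^2$. Explicitly,
$$g_j'\le31h+32(1-h)-27h(1-h)+31\kappa_jh^2+g_j(1-h)^2,$$
where
$$\kappa_j=\frac{\cos(\pi j/3)}{4\sin^2(\pi j/6)}.$$
We choose $h$ as follows.

| $j$ | $\kappa_j$ | $h$ | upper bound for $g_j'$ | $1.9\,g_j$ |
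|---|---|---|---|---|
| 1 | $1/2$ | $1/2$ | $33.125$ | $34.2$ |
| 2 | $-1/6$ | $3/4$ | $24.09375$ | $24.7$ |
| 3 | $-1/4$ | $3/4$ | $22.578125$ | $22.8$ |

Thus $TQ\ge Q/1.9$, which proves item 3. ∎

### Proof of Theorem C

Here every $k_i$ equals $1$, and we take $n=1$. By (3), (5) and (P3), we have the weak-$*$ limits
$$\pi n_-\big(\Lambda(-q^kE)\big)\to\sum_a\arg m_a(-E),\qquad \pi n_-\big(B(-q^kE)\big)\to\sum_{x\in V_1}\arg Z_x(-E).$$
Lemma 2 then gives
$$\big\langle n_-(\Lambda(-q^kE))\big\rangle\to|V_0|\beta,\qquad\big\langle n_-(B(-q^kE))\big\rangle\to|V_1|\beta. \tag{14}$$

**Part 1.** Suppose that $q^kE\notin\sigma$ and that $\Lambda(-q^kE)$ is positive definite. Then $B(-q^{k+1}E)$ is positive definite. By (1) and (2), the same two conditions hold with $k+1$ in place of $k$, and hence at all later steps. These conditions are open in $E$, so $E\notin\Sigma$.

Therefore $n_-(\Lambda(-q^kE))\ge1$ for every $k$ and almost every $E\in\Sigma$. By (14), $\operatorname{dens}\Sigma\le|V_0|\beta$.

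**Part 2.** In a dendrite, the intersection of two subcontinua is connected. Since distinct cells meet in finite sets, the incidence graph between the $1$-cells and the points of $V_1$ has no cycles. It is therefore a tree, and counting its edges gives
$$N|V_0|-|V_1|=N-1.$$

Let $\tilde\rho$ be the Neumann counting function. For $E$ outside a countable set, $\tilde\rho(E)$ is the negative index of $\mathcal E_{-E}$. Following Friedlander [F], split off the functions vanishing on $V_0$, or on $V_1$, orthogonally with respect to the form. This gives
$$\tilde\rho(E)=\rho(E)+n_-(\Lambda(-E)),\qquad\tilde\rho(qE)=N\rho(E)+n_-(B(-qE)).$$
Hence
$$d(E):=N\tilde\rho(E)-\tilde\rho(qE)=Nn_-(\Lambda(-E))-n_-(B(-qE)).$$
This function is bounded. It is nonnegative, because $B(-qE)$ is a restriction of the direct sum of $N$ copies of $r^{-1}\Lambda(-E)$. By (14), $\langle d(q^kE)\rangle\to(N-1)\beta$.

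Since $\nu(E)=\lim_kN^{-k}\tilde\rho(q^kE)$, telescoping gives
$$\tilde\rho(E)-\nu(E)=\sum_{j\ge0}N^{-j-1}d(q^jE)\ge0,\qquad\big\langle(\tilde\rho-\nu)(q^kE)\big\rangle\to\beta.$$
As $\tilde\rho$ is integer-valued, $\tilde\rho-\nu\ge\lceil\nu\rceil-\nu$.

If $G$ is constant, then $\nu(q^kE)=GN^kE^{d_s/2}$ becomes equidistributed modulo $1$ as $k\to\infty$. So $\langle(\lceil\nu\rceil-\nu)(q^kE)\rangle\to\frac12$. It follows that $\beta\ge\frac12$, that is, $d_s\le1$. By Lemma 4, $K$ is an arc. ∎
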